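\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rk}[theorem]{Remark}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Qiic}{\mathbb{Q}_{\mathsf{IIC}}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\vep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Incipient infinite clusters from a uniqueness principle]{High-dimensional incipient infinite clusters\\ from a uniqueness principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

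\begin{abstract}
Heydenreich, van der Hofstad and Hulshof proved by lace expansion that the susceptibility, two-point and one-arm constructions of the incipient infinite cluster (IIC) have a common limit in high dimensions. We give a short proof that uses no expansion, no multi-scale analysis and no small parameter. By compactness, each construction produces an infinite measure that is invariant under resampling of edges. A first and second moment estimate shows that, under the triangle condition, such a measure is unique up to a constant factor. The proof covers finite-range and long-range models together, and the one-arm construction converges without passing to a subsequence.
\end{abstract}

\maketitle

\section{Introduction and main results}

Critical bond percolation on $\Zd$ has no infinite cluster in two dimensions \cite{Harr60,Kest80} or in high dimensions \cite{BarAiz91,HarSla90}, and a proof for every $d\ge2$ has recently been announced \cite{OAI26}. One can nonetheless force the critical cluster of the origin to be infinite, by conditioning it to be large and passing to a limit. The resulting object is the \emph{incipient infinite cluster} (IIC), introduced in the plane by Kesten \cite{Kest86}. The basic questions are whether the limit exists and whether it depends on the conditioning.

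In high dimensions, van der Hofstad and J\'arai \cite{HofJar04} answered both questions for two conditionings. Heydenreich, van der Hofstad and Hulshof \cite{HHH} added the one-arm conditioning and included long-range models. Both papers develop a lace expansion for the conditioned measure and estimate its coefficients. Blanc-Renaudie and Hutchcroft \cite[Section~2]{BRH26} recently showed how to extract the IIC from the original Hara--Slade expansion instead. The closest earlier proof without an expansion is that of Chatterjee, Chinmay, Hanson and Sosoe \cite{CCHS25}. For finite-range models with pointwise two-point bounds, they carry out Kesten's multi-scale argument by means of regularity and gluing estimates for spanning clusters, and they allow arbitrary distant target sets.

This paper has three aims:
\begin{enumerate}
\item We give a short proof of the existence and equality of the three limits in \cite[Theorems 1.1 and 1.2]{HHH}. All we estimate is a first and a second moment.
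\item We weaken the hypotheses. The triangle diagram only has to be finite, and neither exact asymptotics nor subsequences are needed.
\item We characterize the IIC by a resampling property, which explains why the limits agree.
\end{enumerate}

\subsubsection*{Bond percolation on $\Zd$.}
Let $D$ be a probability distribution on $\Zd$ with $D(0)=0$ and $D(x)=D(-x)$, whose support generates $\Zd$. The edges are the pairs $\{x,y\}$ with $D(y-x)>0$. For $0\le p\le\|D\|_\infty^{-1}$, under $\PP_p$ they are open independently with probabilities $pD(y-x)$. The three models of \cite{HHH} are \emph{nearest-neighbor} percolation, \emph{finite-range spread-out} percolation, where $D$ is uniform on $\{0<\|x\|_\infty\le L\}$, and \emph{long-range spread-out} percolation, where $D(x)$ is proportional to $\max\{|x|/L,1\}^{-d-\alpha}$ with $\alpha>0$.

We write $\FF$ for the product $\sigma$-algebra on configurations, and $\FF_S$ for the events determined by the edges in $S$. A \emph{cylinder event} is one that lies in $\FF_S$ for a finite $S$. The cluster $\CC(x)$ of $x$ is regarded as a graph, $|\CC(x)|$ is its number of vertices, and $x\conn\infty$ means $|\CC(x)|=\infty$. An edge \emph{touches} a set if it has an endpoint there. A connection occurs \emph{off} a set if it uses no vertex of that set. Put
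\[
\tau_p(x)=\PP_p(0\conn x),\qquad \chi(p)=\sum_{x}\tau_p(x),\qquad p_c=\sup\{p:\chi(p)<\infty\},
\]
and abbreviate $\PP=\PP_{p_c}$ and $\tau=\tau_{p_c}$. Finally, $Q_r=\{x\in\Zd:|x|\le r\}$, and $f\asymp g$ means that $f/g$ is asymptotically bounded away from $0$ and $\infty$.

\subsubsection*{Mean-field behavior.}
Let $\triangle=\tau*\tau*\tau$. Throughout the paper we assume the \emph{triangle condition}
\begin{equation}\label{e:tri}
\triangle(0)<\infty .
\end{equation}
It holds for the nearest-neighbor model when $d\ge11$ \cite{FitHof17,HarSla90}. For large $L$ it holds for the finite-range model when $d>6$ \cite{HarSla90}, and for the long-range model when $d>3(2\wedge\alpha)$ \cite{HHS08}. The assumption in \cite{HHH} is stronger, namely that $\triangle(0)-1$ is sufficiently small.

Condition \eqref{e:tri} forces $p_c\|D\|_\infty<1$, since otherwise $\tau=1$ along a line. We use three further classical facts:
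\begin{equation}\label{e:facts}
\lim_{p\nearrow p_c}\chi(p)=\chi(p_c)=\infty,\qquad \PP(0\conn\infty)=0,\qquad \triangle\text{ is bounded and }\lim_{|x|\to\infty}\triangle(x)=0.
\end{equation}
The first is from \cite{AizNew84} and the other two are from \cite{BarAiz91}; see also \cite{Kozm11}.\footnote{The last two have quick proofs that do not depend on the range. Uniqueness of the infinite cluster \cite{AKN87} gives $\tau(x)\ge\PP(0\conn\infty)^2$, whereas $\tau\in\ell^2$. For $p<p_c$, the Fourier transform $\hat\tau_p$ is nonnegative \cite{AizNew84}, so $\|\hat\tau_p\|_3^3\le\triangle(0)$. Thus $\hat\tau_p\to\hat\tau$ in $L^2$ and weakly in $L^3$. Letting $p\nearrow p_c$ in Parseval's formula for $\tau_p*\tau*\tau$ shows that the $\triangle(x)$ are the Fourier coefficients of $\hat\tau^3\in L^1$, and the Riemann--Lebesgue lemma applies.}

Our other tools are the inequalities of Harris and of van den Berg and Kesten (BK) \cite{BerKes85,Grim99}. For increasing events they state that
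\[
\PP_p(G\circ H)\le\PP_p(G)\PP_p(H)\le\PP_p(G\cap H).
\]
Here $G\circ H$ is the event that some finite set of open edges realizes $G$, and that $H$ still occurs after these edges are closed. The BK inequality implies the tree-graph bound \cite{AizNew84}
\begin{equation}\label{e:tree}
\PP_p(0\conn x,\,0\conn z)\le\sum_v\tau_p(v)\tau_p(x-v)\tau_p(z-v).
\end{equation}

\subsubsection*{The incipient infinite cluster.}
The first construction weights a subcritical configuration by the size of the cluster of the origin.

\begin{theorem}[The susceptibility construction]\label{th:Q}
Assume \eqref{e:tri}. There is a probability measure $\Qiic$ on $\FF$ such that, for every cylinder event $F$,
\[
\lim_{p\nearrow p_c}\frac1{\chi(p)}\sum_{x\in\Zd}\PP_p(F\cap\{0\conn x\})=\Qiic(F).
\]
\end{theorem}

The other two constructions take place at $p_c$. Let $\pi(r)=\PP(0\conn Q_r^c)$ be the one-arm probability.

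\begin{theorem}[The two-point and one-arm constructions]\label{th:PR}
Assume \eqref{e:tri}, and let $F$ be a cylinder event.
\begin{enumerate}[\rm(i)]
\item If $D(x)=o(|x|^{-d})$ and $\tau(x)\asymp|x|^{a-d}$ for some $a\in(0,d)$, then
\[
\lim_{|x|\to\infty}\PP(F\mid0\conn x)=\Qiic(F).
\]
\item If $\sup_{r\ge1}\pi(r/2)/\pi(r)<\infty$, then
\[
\lim_{r\to\infty}\PP(F\mid0\conn Q_r^c)=\Qiic(F).
\]
\end{enumerate}
\end{theorem}

\begin{rk}
These statements contain Theorem 1.1 and all four parts of Theorem 1.2 of \cite{HHH}. All three models have $D(x)=o(|x|^{-d})$. For the finite-range models in high dimensions, the remaining hypotheses follow from the estimates $\tau(x)\asymp|x|^{2-d}$ \cite{Hara08,HHS03} and $\pi(r)\asymp r^{-2}$ \cite{KozNac11}, which are also inputs in \cite{HHH}. For the long-range model, they follow from the assumptions of \cite{HHH} that $\tau(x)\sim c|x|^{(2\wedge\alpha)-d}$ and $\pi(r)\asymp r^{-1/\rho}$, respectively. Under the latter assumption, \cite{HHH} obtains the one-arm limit along a subsequence. For finite-range models the full limit was proved in \cite{CCHS25}. We do not treat the arbitrary targets of \cite{CCHS25}, nor the volume bounds and the one-arm lower bound of \cite{HHH}.
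\end{rk}

\subsubsection*{The method.}
We divide the percolation measure by the probability of the conditioning event, but do not restrict it to that event. Every subsequential limit is then an infinite measure under which finitely many edges can be resampled freely. This property survives restriction to tail events, so uniqueness reduces to showing that two such measures of comparable size cannot be mutually singular. To show this, we thin the configuration from $p_c$ to $p$. The origin is left in a finite cluster $K$, and under either measure the weight of $K$ is bounded below by the same expression. No rate of convergence and no iteration over scales is needed.

Several ingredients are borrowed. Viewing a cluster as a union of subcritical clusters joined by sprinkled edges is classical, and is central to the recent works \cite{BR26,DMPS26}. The lower bound in Lemma \ref{lem:lower} adapts the device of opening the triangle by a local modification \cite{AizNew84,BarAiz91}; related reversed Simon--Lieb inequalities appear in \cite{PanSch26}. The use of tail events follows the theory of Gibbs measures \cite{Geor11}, and the proof that they are translation invariant is in the spirit of Choquet and Deny \cite{ChoDen60}. The mass that our limit measure gives to $\{A\conn\infty\}$ corresponds to the capacity of $A$ studied in \cite{ASS25}. To our knowledge, the uniqueness statement (Proposition \ref{prop:unique}) and its use to construct the IIC are new.

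The remaining sections are arranged as follows:
\begin{enumerate}
\item Section \ref{sec:adm} defines the class of limit measures and states Proposition \ref{prop:unique}.
\item Section \ref{sec:exist} proves Theorems \ref{th:Q} and \ref{th:PR} subject to this proposition.
\item Section \ref{sec:unique} proves the proposition.
\end{enumerate}

\section{Measures invariant under resampling}\label{sec:adm}

\begin{defn}
A measure $\mu$ on $\FF$, possibly of infinite mass, is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $\mu$-almost every configuration has an infinite cluster;
\item the function $h_\mu(x)=\mu(x\conn\infty)$ is bounded;
\item $\mu(G\cap B)=\PP(G)\mu(B)$ whenever $S$ is finite, $G\in\FF_S$ and $B\in\FF_{S^c}$.
\end{enumerate}
\end{defn}

By (A1), $\mu=0$ if and only if $h_\mu\equiv0$. For finite $S$, the events that $y\conn\infty$ without using $S$, for $y\in\Zd$, have finite mass and cover almost every configuration. So (A3) says that $\mu$ is the product of the $\PP$-law of the edges in $S$ and a $\sigma$-finite measure on the other edges. Sums, nonnegative multiples and translates of admissible measures are admissible. So is the restriction $\mu|_T$ to a \emph{tail event} $T$, meaning an event that lies in $\FF_{S^c}$ for every finite $S$.

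The usual tools of percolation remain available.

\begin{lemma}[Basic properties]\label{lem:basic}
Let $\mu$ be admissible.
\begin{enumerate}[\rm(i)]
\item Let $S$ be any set of edges, and let $B$ be an event of finite mass that is unaffected by changing finitely many edges of $S$. Then $\mu(G\cap B)=\PP(G)\mu(B)$ for all $G\in\FF_S$.
\item Almost every configuration is locally finite. In particular, if $x\conn\infty$, then an infinite self-avoiding open path starts at $x$.
\item Let $G$ and $H$ be increasing, where $G$ is realized by finitely many open edges whenever it occurs. Then $\mu(G\circ H)\le\PP(G)\mu(H)\le\mu(G\cap H)$.
\item $\mu(x\conn\infty,\,y\conn\infty)\le\|h_\mu\|_\infty\,(\tau*\tau)(x-y)$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sides are finite measures in $G$, and by (A3) they agree on cylinder events.

(ii) Apply (i) with $S$ the set of all edges, and with $G=B$ the event that infinitely many edges at $x$ are open. This event has mass at most $h_\mu(x)$, and $\PP(G)=0$.

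(iii) If $G\in\FF_S$ with $S$ finite, fix the edges outside $S$, apply the BK and Harris inequalities on $S$, and integrate. A general $G$ is an increasing union of such events.

(iv) If $x$ and $y$ lie in different infinite clusters, then $\{|\CC(x)|\ge k\}\circ\{y\conn\infty\}$ occurs for every $k$. This has mass zero by (iii) and \eqref{e:facts}. If they lie in the same infinite cluster, follow an open path from $y$ until it first meets an infinite self-avoiding open path from $x$, say at $z$. Then $(\{x\conn z\}\circ\{y\conn z\})\circ\{z\conn\infty\}$ occurs. Apply (iii) and the BK inequality, and sum over $z$.
\end{proof}

\begin{prop}[Uniqueness]\label{prop:unique}
Let $\mu_0$ be a translation invariant admissible measure with $h_{\mu_0}\equiv1$. Then every admissible measure is a constant multiple of $\mu_0$.
\end{prop}

\section{Existence of the IIC in the three constructions}\label{sec:exist}

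\subsection{Subsequential limits}
We treat the constructions together. Let $p_n\le p_c$ with $p_n\to p_c$, and let $\VV_n$ be a countable family of nonempty subsets of $\Zd$, called \emph{targets}. Put
\[
h_n(x)=\sum_{V\in\VV_n}\PP_{p_n}(x\conn V),\qquad Z_n=h_n(0).
\]
We call $(p_n,\VV_n)$ a \emph{scheme} if $0<Z_n<\infty$ and there is an $M<\infty$ such that, for every $x$,
\begin{enumerate}[({S}1)]
\item $\limsup_n h_n(x)/Z_n\le M$;
\item $\lim_n\#\{V\in\VV_n:x\in V\}/Z_n=0$;
\item $\lim_{R\to\infty}\limsup_nZ_n^{-1}\sum_{|y|>R}D(y-x)h_n(y)=0$.
\end{enumerate}
Condition (S3) rules out reaching the target by a single very long edge. It is automatic for finite-range models.

\begin{lemma}[Limits are admissible]\label{lem:limit}
For every scheme there are a subsequence and an admissible $\mu$ with $h_\mu(0)=1$ such that, along the subsequence, for all cylinder events $F$,
\begin{equation}\label{e:limit}
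\frac1{Z_n}\sum_{V\in\VV_n}\PP_{p_n}(F\cap\{0\conn V\})\longrightarrow\mu(F\cap\{0\conn\infty\}).
\end{equation}
If every family $\VV_n$ is translation invariant, then so is $\mu$.
\end{lemma}

\begin{proof}
Consider pairs $(\omega,\xi)$ of a configuration and a nonempty set $\xi\subseteq\Zd$. In the product topology they form a locally compact space, covered by the compact open sets $\{x\in\xi\}$. Define a measure on this space by
\[
\bar\mu_n=\frac1{Z_n}\sum_{V\in\VV_n}\PP_{p_n}\big((\omega,\{x:x\conn V\})\in\cdot\,\big).
\]
Then $\bar\mu_n(x\in\xi)=h_n(x)/Z_n$. By (S1), a subsequence converges vaguely to a measure $\bar\mu$ with $\bar\mu(x\in\xi)\le M$ and $\bar\mu(0\in\xi)=1$. Masses of compact open sets converge, and the mass of an open set is at most the limit inferior of its masses. We claim that
\begin{equation}\label{e:xi}
\xi=\{x:x\conn\infty\}\qquad\bar\mu\text{-almost everywhere.}
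\end{equation}

First let $A\ni x$ be finite. The event that $x\in\xi$ and $\CC(x)$ has vertex set $A$ is contained in the compact open event that $x\in\xi$ and all edges between $A$ and $Q_R\setminus A$ are closed. Under $\bar\mu_n$, the latter implies one of two things. Either the target meets $A$, or a path to the target leaves $A$ for the last time along an edge $\{z,y\}$ with $|y|>R$, and then continues off $A$. Its $\bar\mu_n$-mass is therefore at most
\[
\frac1{Z_n}\sum_{z\in A}\Big(\#\{V\in\VV_n:z\in V\}+p_c\sum_{|y|>R}D(y-z)h_n(y)\Big).
\]
By (S2) and (S3), this vanishes as $n\to\infty$ and then $R\to\infty$. Summing over $A$ gives the inclusion $\subseteq$ in \eqref{e:xi}.

Conversely, if $z\conn V$ and $x\not\conn V$, then $z$ and $x$ lie in different clusters. Applying the BK inequality before taking the limit, we obtain for the following open event that
\begin{equation}\label{e:second}
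\bar\mu\big(z\in\xi,\ x\notin\xi,\ |\CC(x)|\ge k\big)\le M\limsup_n\PP_{p_n}(|\CC(0)|\ge k)\le M\,\PP(|\CC(0)|\ge k).
\end{equation}
The right-hand side vanishes as $k\to\infty$. Summing over $z$ completes the proof of \eqref{e:xi}.

Let $\mu$ be the $\omega$-marginal of $\bar\mu$. Then \eqref{e:xi} gives (A1), (A2) and \eqref{e:limit}, and translation invariance passes to the limit. For (A3), let $S$ be finite and let $A$ be a finite set containing all endpoints of its edges. The event $\{A\conn V\}$ does not depend on the edges of $S$. Hence, for $G\in\FF_S$ and every cylinder event $B\in\FF_{S^c}$,
\[
\bar\mu_n\big(G\cap B\cap\{A\cap\xi\ne\varnothing\}\big)=\PP_{p_n}(G)\,\bar\mu_n\big(B\cap\{A\cap\xi\ne\varnothing\}\big).
\]
In the limit, $\mu(G\cap B\cap\{A\conn\infty\})=\PP(G)\mu(B\cap\{A\conn\infty\})$. Both sides are finite measures in $B$, so this holds for all $B\in\FF_{S^c}$. Now let $A\nearrow\Zd$.
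\end{proof}

\subsection{The three constructions}

\begin{proof}[Proof of Theorem \ref{th:Q} subject to Proposition \ref{prop:unique}]
Let $p_n\nearrow p_c$ and let $\VV_n$ be the family of all singletons. Then $h_n\equiv\chi(p_n)\to\infty$, so this is a scheme. Lemma \ref{lem:limit} yields a translation invariant admissible $\mu_0$ with $h_{\mu_0}\equiv1$. Define
\[
\Qiic=\mu_0(\,\cdot\,\cap\{0\conn\infty\}).
\]
Every subsequence of a scheme is again a scheme, and by Proposition \ref{prop:unique} the measure $\mu$ in Lemma \ref{lem:limit} always equals $\mu_0$. So \emph{for every scheme the left-hand side of \eqref{e:limit} converges to $\Qiic(F)$}. The scheme above gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:PR} subject to Proposition \ref{prop:unique}]
We take $p_n=p_c$ and a single target, and check that this is a scheme. In both cases (S2) is clear.

(i) Take the target $\{x_n\}$, where $|x_n|\to\infty$. There is an $M$ such that $h_n(y)=\tau(x_n-y)\le MZ_n$ whenever $|y-x_n|\ge|x_n|/2$. This gives (S1) and controls the contribution of these $y$ to (S3). For fixed $x$, the other $y$ contribute at most
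\[
o(|x_n|^{-d})\sum_{|v|<|x_n|/2}\tau(v)=o(|x_n|^{a-d})=o(Z_n).
\]

(ii) Take the target $Q_r^c$, where $r=r_n\to\infty$. For $|y|\le r/2$ we have $h_n(y)\le\pi(r/2)\le MZ_n$. This gives (S1) and controls the contribution of these $y$ to (S3). For large $r$, the other $y$ contribute at most $t(r/4)$, where $t(r)=\sum_{|v|>r}D(v)$.

To bound this, let $X_R$ be the size of the cluster of $0$ in the configuration restricted to $Q_R$. If $r\ge R$, then any open edge of length greater than $2r$ touching this cluster ends in $Q_r^c$. Hence
\[
\pi(r)\ge\EE\big[1-e^{-p_c\,t(2r)X_R}\big]=(1+o(1))\,p_c\,t(2r)\,\EE[X_R]\qquad\text{as }r\to\infty.
\]
Since $\EE[X_R]\to\chi(p_c)=\infty$ as $R\to\infty$, we get $t(2r)=o(\pi(r))$. Thus $t(r/4)=o(\pi(r/8))=o(Z_n)$.
\end{proof}

\begin{rk}
Kesten's supercritical construction, obtained for finite-range models in \cite{CCHS25}, follows in the same way. Let $p_n\searrow p_c$ and use the single formal target $\infty$, which contains no vertex. Then $h_n$ is constant, and positive by \cite{AizBar87}, so (S1)--(S3) hold. In the last inequality of \eqref{e:second}, replace monotonicity in $p$ by Fatou's lemma, applied to the sum of $\PP_{p_n}(\CC(0)=K)$ over graphs $K$ with fewer than $k$ vertices. The rest of the proof is unchanged, and $\PP_p(F\mid0\conn\infty)\to\Qiic(F)$ as $p\searrow p_c$.
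\end{rk}

\section{Uniqueness: proof of Proposition \ref{prop:unique}}\label{sec:unique}

In this section $p<p_c$ and $\vep=p_c-p$. The letter $K$ denotes a finite connected graph containing $0$, and $x\in K$ refers to its vertices. We write $\PP_p(K)=\PP_p(\CC(0)=K)$.

\subsection{Thinning the cluster of the origin}
Let $\mu$ be admissible, and let $\tilde\mu$ be the product of $\mu$ and the law of independent uniform variables $U_b\in(0,1)$ indexed by the edges. Call $b$ \emph{$p$-open} if it is open and $U_b\le p/p_c$. Let $\CC_p$ be the $p$-open cluster of $0$. Define
\[
I_K=\{y:y\conn\infty\text{ off }K\},\qquad q(v)=\frac{\vep D(v)}{1-pD(v)},
\]
and
\[
w_\mu(K)=\int\Big(1-\prod_{x\in K}\prod_{y\in I_K}\big(1-q(y-x)\big)\Big)\dd\mu .
\]
Note that $\vep D\le q\le\kappa\vep D$, where $\kappa=(1-p_c\|D\|_\infty)^{-1}$.

\begin{lemma}[The law of the thinned cluster]\label{lem:thin}
The cluster $\CC_p$ is finite $\tilde\mu$-almost everywhere, and
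\begin{equation}\label{e:law}
\tilde\mu(\CC_p=K,\ 0\conn\infty)=\PP_p(K)\,w_\mu(K).
\end{equation}
Moreover, for every $x$,
\begin{equation}\label{e:upper}
h_\mu(x)\le\kappa\vep\sum_yD(y)\,(\tau_p*h_\mu)(x+y).
\end{equation}
\end{lemma}

\begin{proof}
The set $I_K$ is determined by the edges that do not touch $K$, and $\mu(y\in I_K)\le h_\mu(y)<\infty$. By Lemma \ref{lem:basic}(i), on $\{I_K\ne\varnothing\}$ the edges touching $K$ have their $\PP$-law and are independent of all others.

The event $\{\CC_p=K\}$ depends only on these edges and their variables $U_b$, and has probability $\PP_p(K)$. Given this event, the edges $\{x,y\}$ with $x\in K$ and $y\notin K$ are open independently with probabilities $q(y-x)$. By local finiteness, $0\conn\infty$ exactly when one of them is open and has $y\in I_K$. This proves \eqref{e:law}.

Suppose that $\CC_p$ is infinite, and let $K$ be the $p$-open cluster of $0$ in the configuration restricted to $Q_R$. An infinite $p$-open path from $0$ leaves $K$ for the last time along a $p$-open edge $\{x,y\}$, with $y\notin Q_R$ and $y\in I_K$. Summing over $K$ and using the same independence,
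\[
\tilde\mu(|\CC_p|=\infty)\le p\,\|h_\mu\|_\infty\sum_x\tau_p(x)\sum_{y\notin Q_R}D(y-x).
\]
This tends to $0$ as $R\to\infty$, because $\chi(p)<\infty$.

It follows that $h_\mu(0)=\sum_K\PP_p(K)w_\mu(K)$. The union bound $w_\mu(K)\le\sum_{x\in K}\sum_yq(y-x)h_\mu(y)$ now gives \eqref{e:upper} at the origin. Translating $\mu$ gives it everywhere.
\end{proof}

\subsection{The overlap of two admissible measures}
For admissible $\mu$ and $\mu'$, define
\[
O_p(\mu,\mu')=\sum_K\PP_p(K)\min\{w_\mu(K),w_{\mu'}(K)\}.
\]

\begin{lemma}[Singular measures have vanishing overlap]\label{lem:sing}
If $\mu$ and $\mu'$ are mutually singular, then $O_p(\mu,\mu')\to0$ as $p\nearrow p_c$.
\end{lemma}

\begin{proof}
Restrict both measures to $\{0\conn\infty\}$, so that they are finite. Let $H\subseteq\{0\conn\infty\}$ be determined by $\CC(0)$, and let $S$ be finite. The event that $H$ occurs and no edge of $S$ touches $\CC(0)$ lies in $\FF_{S^c}$. So (A3) shows that, given $\CC(0)$, the edges not touching $\CC(0)$ have their $\PP$-law. The conditional law of the configuration given $\CC(0)$ is therefore the same under both restricted measures. Since they are mutually singular, so are the two laws of $\CC(0)$.

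Given $\delta>0$, we can thus find a set $\mathcal A$ of graphs, determined by the presence of finitely many edges, such that
\[
\mu(\CC(0)\notin\mathcal A,\ 0\conn\infty)+\mu'(\CC(0)\in\mathcal A,\ 0\conn\infty)<\delta.
\]
By \eqref{e:law},
\[
O_p(\mu,\mu')\le\tilde\mu(\CC_p\notin\mathcal A,\ 0\conn\infty)+\tilde\mu'(\CC_p\in\mathcal A,\ 0\conn\infty).
\]
Since $\CC_p$ increases to $\CC(0)$ as $p\nearrow p_c$, the right-hand side is eventually less than $\delta$.
\end{proof}

The next lemma is the main estimate of the paper. Fix $e\in\Zd$ with $D(e)>0$, and put
\[
c_\ell=\frac{(p_cD(e))^\ell}{\ell},\qquad \eta(p)=\frac1{\chi(p)}\sum_y\tau_p(y)\triangle(y).
\]
Splitting the sum at a large fixed radius and using \eqref{e:facts}, we see that $\eta(p)\to0$ as $p\nearrow p_c$.

\begin{lemma}[A lower bound on the overlap]\label{lem:lower}
Suppose that $h_\mu\le h_{\mu'}\le1$. For all integers $\ell\ge1$ and all $0\le s\le\vep D(e)$,
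\begin{equation}\label{e:lower}
O_p(\mu,\mu')\ge c_\ell\,s\,\big[(\tau_p*h_\mu)(\ell e)-\chi(p)\triangle(\ell e)\big]-s^2\chi(p)^2\eta(p).
\end{equation}
\end{lemma}

\begin{proof}
Fix $K$, and let $g(y)=\mu(y\in I_K)$ and $N=\#\{x\in K:x+e\in I_K\}$. Keeping only the edges $\{x,x+e\}$ in the definition of $w_\mu$, we get
\[
w_\mu(K)\ge\int\big(1-(1-s)^N\big)\dd\mu\ge s\int N\dd\mu-s^2\int N^2\dd\mu.
\]
By Lemma \ref{lem:basic}(iv), the second moment satisfies $\int N^2\dd\mu\le\sum_{x,z\in K}(\tau*\tau)(x-z)$.

For the first moment, suppose that $x\in K$ and $x+\ell e\notin K$. Let $x'$ be the last vertex of $K$ in the sequence $x,x+e,\dots,x+\ell e$. The segment from $x'+e$ to $x+\ell e$ avoids $K$, so Lemma \ref{lem:basic}(iii) gives $g(x'+e)\ge(p_cD(e))^\ell g(x+\ell e)$. Each $x'$ arises from at most $\ell$ vertices $x$, and $g$ vanishes on $K$. Hence
\[
\int N\dd\mu=\sum_{x'\in K}g(x'+e)\ge c_\ell\sum_{x\in K}g(x+\ell e).
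\]
If $y\conn\infty$ but $y\notin I_K$, then $\{y\conn z\}\circ\{z\conn\infty\}$ occurs for some $z\in K$. Therefore $g(y)\ge h_\mu(y)-\sum_{z\in K}\tau(y-z)$. Altogether,
\begin{equation}\label{e:wK}
w_\mu(K)\ge c_\ell\,s\sum_{x\in K}h_\mu(x+\ell e)-\sum_{x,z\in K}f(x-z),
\end{equation}
where $f(y)=c_\ell\,s\,\tau(y+\ell e)+s^2(\tau*\tau)(y)$.

The same bound holds for $\mu'$, and $h_{\mu'}\ge h_\mu$. So the right-hand side of \eqref{e:wK} is a lower bound for both $w_\mu(K)$ and $w_{\mu'}(K)$. Now average it with weights $\PP_p(K)$. The first term gives $c_\ell s(\tau_p*h_\mu)(\ell e)$. By \eqref{e:tree} and $\tau_p\le\tau$, the average of the double sum is at most
\[
\chi(p)\sum_y(\tau_p*\tau_p)(y)f(y)\le c_\ell\,s\,\chi(p)\triangle(\ell e)+s^2\chi(p)\sum_y\tau_p(y)\triangle(y).\qedhere
\]
\end{proof}

As a first application, we recover the bound of Aizenman and Newman \cite{AizNew84},
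\begin{equation}\label{e:gamma}
\Gamma:=\sup_{p<p_c}\vep\chi(p)<\infty.
\end{equation}
Indeed, fix $\ell$ with $\triangle(\ell e)\le\frac12$. If $\vep\chi(p)\to\infty$ along a sequence $p\nearrow p_c$, then $s=4/(c_\ell\chi(p))$ is eventually allowed in \eqref{e:lower}. Taking $\mu=\mu'=\mu_0$ gives $1=O_p(\mu_0,\mu_0)\ge2-o(1)$, which is absurd.

\begin{lemma}[Comparable measures are not singular]\label{lem:key}
Let $\mu$ and $\mu'$ be admissible and mutually singular. If $h_{\mu'}\ge c\,h_\mu$ for some $c>0$, then $\mu=0$.
\end{lemma}

\begin{proof}
Suppose that $\mu\ne0$. Multiplying the measures by constants, we may assume that $h_\mu\le h_{\mu'}\le1$. Apply \eqref{e:upper} at a vertex where $h_\mu>0$. Since $\vep(\tau_p*h_\mu)\le\Gamma$, the reverse Fatou lemma gives a vertex $z$ with
\[
m:=\limsup_{p\nearrow p_c}\ \vep\,(\tau_p*h_\mu)(z)>0.
\]
Choose $\ell$ with $\Gamma\triangle(\ell e)<m$, and translate both measures so that $z=\ell e$. Taking $s=\vep D(e)$ in \eqref{e:lower} and using \eqref{e:gamma}, we obtain
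\[
\limsup_{p\nearrow p_c}O_p(\mu,\mu')\ge c_\ell D(e)\big[m-\Gamma\triangle(\ell e)\big]>0.
\]
This contradicts Lemma \ref{lem:sing}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
We apply Lemma \ref{lem:key} three times.

\emph{Tail events are translation invariant under $\mu_0$.} Let $T$ be a tail event, let $D(v)>0$, and write $T+v$ for the translate of $T$. The tail event $T'=T\setminus(T+v)$ is disjoint from $T'+v$. So $\mu=\mu_0|_{T'}$ is singular to its translate $\mu'=\mu_0|_{T'+v}$. Lemma \ref{lem:basic}(iii), applied to the edge $\{x-v,x\}$, gives
\[
h_{\mu'}(x)=h_\mu(x-v)\ge p_cD(v)\,h_\mu(x).
\]
Thus $\mu_0(T')=0$ by Lemma \ref{lem:key}. The same applies to $T^c$, so $T=T+v$ up to a $\mu_0$-null set. These $v$ generate $\Zd$, so $\mu_0|_T$ is translation invariant.

\emph{Tail events are trivial under $\mu_0$.} The admissible measures $\mu_0|_T$ and $\mu_0|_{T^c}$ are mutually singular. By the first step, their functions $h$ are constant. Lemma \ref{lem:key} shows that one of the two measures is zero.

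\emph{Every admissible $\mu$ is a multiple of $\mu_0$.} Let $\varphi$ be the density of $\mu$ with respect to $\mu+\mu_0$. For finite $S$, both measures are products with the same factor on $S$, so $\varphi$ has an $\FF_{S^c}$-measurable version. The limit superior of these versions, as $S$ increases to the set of all edges, is a tail-measurable version.

By the second step, $\varphi$ equals a constant $c$ $\mu_0$-almost everywhere, and $c<1$ because $\mu_0(\varphi=1)=0$. The measure $\mu|_{\{\varphi\ne c\}}$ is admissible and singular to $\mu_0$. Its function $h$ is bounded and $h_{\mu_0}\equiv1$, so it is zero by Lemma \ref{lem:key}. Hence $\mu=c(\mu+\mu_0)$ and $\mu_0=(1-c)(\mu+\mu_0)$, that is, $\mu=\frac c{1-c}\mu_0$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AizBar87} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

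\bibitem{AKN87} M.~Aizenman, H.~Kesten and C.~M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. \emph{Comm. Math. Phys.} 111 (1987), 505--531.

\bibitem{AizNew84} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984), 107--143.

\bibitem{ASS25} A.~Asselah, B.~Schapira and P.~Sousi. Capacity in high dimensional percolation. Preprint, 2025.

\bibitem{BarAiz91} D.~J. Barsky and M.~Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19 (1991), 1520--1536.

\bibitem{BerKes85} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985), 556--569.

\bibitem{BR26} A.~Blanc-Renaudie. Markovian renormalisation for percolation in high-dimension: Semi-decidability of mean field behavior. arXiv:2609.20764, 2026.

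\bibitem{BRH26} A.~Blanc-Renaudie and T.~Hutchcroft. Super-Brownian limits and the $k$-point function for high-dimensional percolation. arXiv:2607.22387, 2026.

\bibitem{CCHS25} S.~Chatterjee, P.~Chinmay, J.~Hanson and P.~Sosoe. Robust construction of the incipient infinite cluster in high dimensional critical percolation. arXiv:2502.10882, 2025.

\bibitem{ChoDen60} G.~Choquet and J.~Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.

\bibitem{DMPS26} H.~Duminil-Copin, A.~Markar, R.~Panis and G.~Slade. A random walk approach to high-dimensional critical phenomena. arXiv:2605.21438, 2026.

\bibitem{FitHof17} R.~Fitzner and R.~van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. \emph{Electron. J. Probab.} 22 (2017), no.~43.

\bibitem{Geor11} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}, 2nd edition. De Gruyter, 2011.

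\bibitem{Grim99} G.~Grimmett. \emph{Percolation}, 2nd edition. Springer, 1999.

\bibitem{Hara08} T.~Hara. Decay of correlations in nearest-neighbor self-avoiding walk, percolation, lattice trees and animals. \emph{Ann. Probab.} 36 (2008), 530--593.

\bibitem{HHS03} T.~Hara, R.~van der Hofstad and G.~Slade. Critical two-point functions and the lace expansion for spread-out high-dimensional percolation and related models. \emph{Ann. Probab.} 31 (2003), 349--408.

\bibitem{HarSla90} T.~Hara and G.~Slade. Mean-field critical behaviour for percolation in high dimensions. \emph{Comm. Math. Phys.} 128 (1990), 333--391.

\bibitem{Harr60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{HHH} M.~Heydenreich, R.~van der Hofstad and T.~Hulshof. High-dimensional incipient infinite clusters revisited. arXiv:1108.4325; \emph{J. Stat. Phys.} 155 (2014), 966--1025. Theorem numbers refer to the preprint.

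\bibitem{HHS08} M.~Heydenreich, R.~van der Hofstad and A.~Sakai. Mean-field behavior for long- and finite range Ising model, percolation and self-avoiding walk. \emph{J. Stat. Phys.} 132 (2008), 1001--1049.

\bibitem{HofJar04} R.~van der Hofstad and A.~A. J\'arai. The incipient infinite cluster for high-dimensional unoriented percolation. \emph{J. Stat. Phys.} 114 (2004), 625--663.

\bibitem{Kest80} H.~Kesten. The critical probability of bond percolation on the square lattice equals $\frac12$. \emph{Comm. Math. Phys.} 74 (1980), 41--59.

\bibitem{Kest86} H.~Kesten. The incipient infinite cluster in two-dimensional percolation. \emph{Probab. Theory Related Fields} 73 (1986), 369--394.

\bibitem{Kozm11} G.~Kozma. The triangle and the open triangle. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 75--79.

\bibitem{KozNac11} G.~Kozma and A.~Nachmias. Arm exponents in high dimensional percolation. \emph{J. Amer. Math. Soc.} 24 (2011), 375--409.

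\bibitem{OAI26} OpenAI. No percolation at criticality on quasi-transitive graphs. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{PanSch26} R.~Panis and B.~Schapira. On reversing the Simon--Lieb inequality in high-dimensional percolation. arXiv:2605.30299, 2026.

\end{thebibliography}

\end{document}
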